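\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\ensuremath{\textsc{Opt}}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title{A Short Proof of the PTAS for AC Optimal Power Flow with Discrete Demands in Radial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
AC optimal power flow (OPF) with on/off demands is both non-convex and combinatorial. Khonji, Chau and Elbassioni gave a polynomial-time approximation scheme (PTAS) for it on radial networks with a fixed number $m$ of lines. Its running time is $O(n^{4m/\epsilon}T)$, where $n$ is the number of users and $T$ is the time to solve a convex relaxation. This paper gives a short, self-contained proof of their theorem. Demands are rounded inside each bus, where the only fact needed is that three complex numbers are linearly dependent over the reals. The network enters only through one monotonicity lemma, which also yields the exactness of the relaxation. The algorithm solves one program per guess instead of three. Its running time is $O(n^{\lceil 2b/\epsilon\rceil}T)$, where $b\le m$ is the number of buses that have discrete users.
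\end{abstract}

\begin{IEEEkeywords}
Optimal power flow, discrete demands, radial networks, approximation algorithms, PTAS
\end{IEEEkeywords}

\section{Introduction}

The optimal power flow (OPF) problem asks for the cheapest way to operate an AC network within its physical limits. Two obstacles arise when some loads can only be switched on or off: the power flow equations are non-convex, and the choice of loads is a knapsack-type problem. On radial networks, the first obstacle can often be removed by a conic relaxation \cite{gan,huang}.

Khonji, Chau and Elbassioni \cite{kce} overcame the second obstacle for networks of fixed size. Their main theorem \cite[Theorem~3]{kce} gives a $(1+\epsilon)$-approximation of the relaxed problem with discrete demands, in time $O(n^{4m/\epsilon}T)$.\footnote{Statement numbers, and all comparisons below, refer to the arXiv version of \cite{kce}.} The problem is also treated in the monograph \cite{book}, and there are related algorithms for electric vehicle charging \cite{ev} and for path networks \cite{paths}.

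The proof in \cite{kce} rotates the instance and guesses some of the dropped users. It then solves a convex program, followed by a linear program with $4m$ constraints that controls the flows and voltages of the whole network. A basic solution of the latter is rounded, and a third program recovers the power flow. The feasibility analysis expands each voltage into nested sums over paths and subtrees.

This paper shows that the rounding can ignore the network. The power flow equations see the users of a bus only through their total demand, which is a single complex number. Fractional service can therefore be traded within a bus until at most two of its users are fractional, and no flow, current or voltage changes in the process. It remains to check that switching these users off is safe. This takes a few lines once the voltage drop on a line is expressed through the powers at its two ends. The linear program, the third program and the voltage expansion are no longer needed.

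Several ingredients come from earlier work. Guessing the most expensive items and rounding a few fractional ones is the knapsack method of Frieze and Clarke \cite{fc}, which was extended to convex constraints in \cite{en}. The trading step is the usual argument behind the theorems of Carath\'eodory and Shapley--Folkman (see \cite{ub} for its use in optimization). Placing the data in one quadrant, and holding the currents fixed while loads decrease, are ideas of \cite{kce}. Reducing currents to prove exactness follows \cite{gan,huang}, and monotonicity of radial power flow is also exploited in \cite{dms}. The contribution here is the bus-by-bus rounding and the shorter proof that it allows. No result from these works is used as a black box.

The paper is organized as follows. Secs.~\ref{sec:model}--\ref{sec:relax} state the problem and its relaxation. Sec.~\ref{sec:ptas} contains the algorithm and its complete analysis. Sec.~\ref{sec:disc} shows that the analysis also covers the original algorithm of \cite{kce}, after a small correction that its pseudo-code needs.

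\section{Problem Definition and Notations}\label{sec:model}

\subsection{Optimal Power Flow on Radial Networks}

The model is that of \cite{kce}. The network is a tree with buses $0,\dots,m$ and a set $\cE$ of lines, directed away from the root $0$. The root is the feeder. It has a fixed squared voltage $v_0$ and a single line $(0,1)$. Line $e$ has impedance $z_e\in\mathbb C$. Let $\cU_j$ be the set of users at bus $j\ge1$, and let $\cN_j$ and $\cE_j$ be the sets of users and lines in the subtree rooted at $j$.

There are $n$ users, and user $k$ draws power $s_k\in\mathbb C$ with $\re(s_k)\ge0$. A \emph{continuous} user $k\in\cF$ has $s_k$ in a given convex set $\cS_k$. A \emph{discrete} user $k\in\cI$ is either served ($x_k=1$, $s_k=\overline s_k$) or dropped ($x_k=0$, $s_k=0$) at a penalty $c_k\ge0$. We number the discrete users $1,\dots,d$ so that
\[
c_1\ge c_2\ge\dots\ge c_d\ge c_{d+1}\triangleq0 .
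\]
Let $b\le m$ be the number of buses that have a discrete user. We assume $b\ge1$, since otherwise there is nothing to round.

Let $v_j$ be the squared voltage magnitude at bus $j$. Let $\ell_{i,j}$ be the squared current magnitude on line $(i,j)$, and $S_{i,j}$ the power entering that line at $i$. The cost of a solution is\footnote{In the notation of \cite{kce}, $S_{0,1}=-s_0$ and $c_k=\overline f_k=f_k(0)$.}
\[
f\triangleq f_0(\re\, S_{0,1})+\sum_{k\in\cF}f_k(\re\, s_k)+\sum_{k\in\cI}c_k(1-x_k),
\]
where $f_0$ and the $f_k$ are non-negative convex functions. OPF minimizes $f$ subject to the branch flow equations \cite{bw} and the operating limits on every line $(i,j)\in\cE$,
\begin{align}
&|S_{i,j}|^2=\ell_{i,j}v_i,\label{eq:cur}\\
&S_{i,j}=\sum_{k\in\cU_j}s_k+\sum_{l:(j,l)\in\cE}S_{j,l}+z_{i,j}\ell_{i,j},\label{eq:flow}\\
&v_j=v_i+|z_{i,j}|^2\ell_{i,j}-2\re(z_{i,j}^*S_{i,j}),\label{eq:volt}\\
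&\underline v_j\le v_j\le\overline v_j,\qquad 0\le\ell_{i,j}\le\overline\ell_{i,j},\label{eq:box}\\
&|S_{i,j}|\le\overline S_{i,j},\qquad|S_{i,j}-z_{i,j}\ell_{i,j}|\le\overline S_{i,j},\label{eq:cap}
\end{align}
and to the demand constraints
\begin{align}
&s_k\in\cS_k\ \ (k\in\cF),\qquad s_k=\overline s_kx_k\ \ (k\in\cI),\label{eq:dem}\\
&x_k\in\{0,1\}\ \ (k\in\cI).\label{eq:int}
\end{align}
All the limits are non-negative. Note that $s$ and $\ell$ determine $S$ by \eqref{eq:flow}, and then $v$ by \eqref{eq:volt}.

\subsection{Approximation Solutions}

A feasible solution is a \emph{$(1+\epsilon)$-approximation} if its cost is at most $(1+\epsilon)\OPT$, where $\OPT$ is the optimal cost. A \emph{PTAS} finds one in polynomial time for each fixed $\epsilon>0$. As in \cite{kce}, we assume that optima are attained and treat convex programming as an exact subroutine. We write $T$ for the time of one call, which is at least the size of the input.

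\subsection{Assumptions}\label{sec:assume}

Let $\phi\triangleq\max\{0,\max_{k\in\cI}(-\angle\overline s_k)\}\in[0,\frac\pi2]$. The hypotheses of \cite[Theorem~3]{kce} are the following, and they are in force throughout.
\begin{itemize}
\item[{\sf A0$'$:}] $f_0$ is non-decreasing.
\item[{\sf A1:}] Every $z_e$ lies in the closed first quadrant.
\item[{\sf A2:}] $\underline v_j<v_0<\overline v_j$ for all $j\ge1$.
\item[{\sf A3:}] $\re(z_e^*\overline s_k)\ge0$ for all $e\in\cE$ and $k\in\cI$.
\item[{\sf A4$'$:}] Every admissible demand, rotated by $\phi$, lies in the closed first quadrant.
\end{itemize}

Let $K\subseteq\mathbb C$ be the closed convex cone of angles $[-\phi,\frac\pi2-\phi]$. It contains $1$, and by {\sf A4$'$} it contains all admissible demands. It also contains every $z_e$. This is {\sf A1} if $\phi=0$. If $\phi>0$, some $\overline s_k$ has angle $-\phi$, so {\sf A1} and {\sf A3} give $0\le\angle z_e\le\frac\pi2-\phi$.

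Write $u\preceq w$ if $w-u\in K$, and let $\langle u,w\rangle\triangleq\re(u^*w)$. Since $K$ spans a right angle, any two of its elements have a non-negative inner product. Hence $0\preceq u\preceq w$ implies
\begin{equation}\label{eq:order}
0\le\langle a,u\rangle\le\langle a,w\rangle\ \ \forall a\in K,\quad\text{and}\quad|u|\le|w|,
\end{equation}
the latter because $|w|^2-|u|^2=\langle w+u,w-u\rangle$.

\section{Convex Relaxation of OPF}\label{sec:relax}

The problem cOPF is obtained from OPF by weakening \eqref{eq:cur} to the second-order cone constraint
\begin{equation}\label{eq:cone}
|S_{i,j}|^2\le\ell_{i,j}v_i .
\end{equation}
Its only non-convex constraint is \eqref{eq:int}. The theorem of \cite{kce} is stated for a problem cOPF$^\phi$, which is cOPF written in the variables $S_{i,j}e^{\mathbf i\phi}$. We keep the original variables.

Call $(s,\ell)$ \emph{operable} if all $s_k$ lie in $K$ and if, with $S$ and $v$ given by \eqref{eq:flow}--\eqref{eq:volt}, constraints \eqref{eq:box}, \eqref{eq:cap} and \eqref{eq:cone} hold. Thus a feasible solution of cOPF is an operable pair that satisfies \eqref{eq:dem}--\eqref{eq:int}.

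\begin{theorem}\label{thm:exact}
Solving one convex program turns any feasible solution of {\rm cOPF} into a feasible solution of {\rm OPF} with the same demands and no larger cost.
\end{theorem}

Consequently, a PTAS for cOPF is also one for OPF. This is the exactness statement that \cite{kce} combines with its main theorem. It is not needed for the main theorem itself, and it is proved at the end of Sec.~\ref{sec:ptas}.

\section{PTAS for OPF with Discrete Demands}\label{sec:ptas}

\subsection{PTAS Algorithm}

Let $q\triangleq\lceil2b/\epsilon\rceil$. A \emph{guess} is a binary string $y=(y_1,\dots,y_t)$ with $t\le d$ that either ends at its $q$-th zero, or has length $d$ and fewer than $q$ zeros. Let P$[y]$ be the convex program obtained from cOPF by replacing \eqref{eq:int} with
\[
x_k=y_k\ \ (k\le t),\qquad 0\le x_k\le1\ \ (k>t).
\]
User $k\in\cI$ is \emph{fractional} if $0<x_k<1$. The algorithm performs the following steps for every guess $y$, and returns the cheapest solution found.
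\begin{enumerate}
\item \emph{Solve} P$[y]$. If it is infeasible, skip this guess.
\item \emph{Trade.} While some bus has three fractional users, take a non-zero real vector $\lambda$, supported on these three, with $\sum_k\lambda_k\overline s_k=0$. Choose its sign so that $\sum_k\lambda_kc_k\ge0$. Move $x$ in direction $\lambda$ until one of the three coordinates reaches $0$ or $1$.
\item \emph{Drop} all users that are still fractional. Keep $\ell$ and the continuous demands, and recompute $S$ and $v$ from \eqref{eq:flow}--\eqref{eq:volt}.
\end{enumerate}

\subsection{Proving the Approximation Ratio}

\begin{theorem}\label{thm:main}
Under {\sf A0$'$}, {\sf A1}, {\sf A2}, {\sf A3} and {\sf A4$'$}, for every $\epsilon>0$, the algorithm returns a $(1+\epsilon)$-approximation of {\rm cOPF} in time $O(n^{\lceil2b/\epsilon\rceil}T)$.
\end{theorem}

\begin{proof}
A guess is determined by the positions of its at most $q$ zeros, so there are $O(n^q)$ guesses. By Lemma~\ref{lem:round} below, each takes time $O(T)$, and every solution produced is feasible.

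Take an optimal solution of cOPF, with discrete part $x^\star$. Let $y$ be the prefix of $x^\star$ that ends at its $q$-th zero, or all of $x^\star$ if there is no such zero, and let $t$ be its length. Then $y$ is a guess, and P$[y]$ has value at most $\OPT$. Moreover,
\[
q\,c_{t+1}\le\OPT ,
\]
because either $t=d$ and $c_{t+1}=0$, or $x^\star$ drops $q$ users whose penalties are each at least $c_{t+1}$. By Lemma~\ref{lem:round}, this guess yields a solution of cost at most
\[
\OPT+2b\,c_{t+1}\le\Big(1+\frac{2b}{q}\Big)\OPT\le(1+\epsilon)\OPT.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
Let $y$ have length $t$. In $O(n+m)$ arithmetic operations, Steps 2 and 3 turn a feasible solution of {\rm P}$[y]$ into a feasible solution of {\rm cOPF}, and add at most $2b\,c_{t+1}$ to its cost.
\end{lemma}

\begin{proof}
The vector $\lambda$ in Step 2 exists because $\mathbb C$ has dimension two over $\mathbb R$. A trade preserves the total demand of every bus, so $S$, $v$ and $\ell$ are unaffected. By the choice of sign, it does not increase the cost. It makes a fractional user integral and does not touch integral users, so there are at most $d$ trades.

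At most $2b$ fractional users remain. Their indices exceed $t$, so dropping them adds at most $2b\,c_{t+1}$ in penalties. Dropping a user only lowers its demand in the order $\preceq$. By Lemma~\ref{lem:mono} below, with $\hat\ell=\ell$, the result is operable and its generation cost is no larger.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $(s,\ell)$ be operable, with flows $S$ and voltages $v$. Suppose that all $\hat s_k$ lie in $K$ and that, on every line $(i,j)$,
\[
\sum_{k\in\cN_j}\hat s_k\preceq\sum_{k\in\cN_j}s_k,\quad
0\le\hat\ell_{i,j}\le\ell_{i,j},\quad
|S_{i,j}|^2\le\hat\ell_{i,j}v_i .
\]
Then $(\hat s,\hat\ell)$ is operable, and $0\le\re\,\hat S_{0,1}\le\re\, S_{0,1}$.
\end{lemma}

\begin{proof}
Let $R_{i,j}\triangleq S_{i,j}-z_{i,j}\ell_{i,j}$ be the power that arrives at $j$. Summing \eqref{eq:flow} over the subtree of $j$, and rewriting \eqref{eq:volt}, gives
\begin{align}
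R_{i,j}&=\sum_{k\in\cN_j}s_k+\sum_{e\in\cE_j}z_e\ell_e,\label{eq:R}\\
v_i-v_j&=\langle z_{i,j},\,S_{i,j}+R_{i,j}\rangle,\label{eq:drop}
\end{align}
and likewise for the hatted quantities. All $z_e$ lie in $K$, so \eqref{eq:R} gives $0\preceq\hat R_{i,j}\preceq R_{i,j}$, and hence $0\preceq\hat S_{i,j}\preceq S_{i,j}$. By \eqref{eq:order}, this proves \eqref{eq:cap} and, taking $a=1$, the claim about $\re\,\hat S_{0,1}$.

By \eqref{eq:order} and \eqref{eq:drop}, $0\le\hat v_i-\hat v_j\le v_i-v_j$. Summing from the root gives $v_j\le\hat v_j\le v_0$, so \eqref{eq:box} holds by {\sf A2}. Finally,
\[
|\hat S_{i,j}|^2\le|S_{i,j}|^2\le\hat\ell_{i,j}v_i\le\hat\ell_{i,j}\hat v_i,
\]
which is \eqref{eq:cone}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The last lemma also gives exactness.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix the demands $s$. Minimize $\sum_e\ell_e$ over all $\ell$ such that $(s,\ell)$ is operable and $\re\,S_{0,1}$ is at most its given value. This set is non-empty, compact and convex, and the cost does not increase on it, by {\sf A0$'$}. Suppose that \eqref{eq:cone} is strict on some line at a minimizer. Then $\ell_{i,j}>0$ on that line, and by Lemma~\ref{lem:mono} it can be lowered slightly without leaving the set. This is a contradiction, so \eqref{eq:cur} holds.
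\end{proof}

\begin{remark}\label{rem:time}\rm
The bound $O(n^{4m/\epsilon}T)$ of \cite{kce} follows. For $\epsilon\le4m$, we have $\lceil2b/\epsilon\rceil\le4m/\epsilon$. In the degenerate range $\epsilon>4m$, time $O(T\log n)$ suffices, as follows. For $0\le t\le d$, let $L_t$ be the value of P$[y]$ when $y$ consists of $t$ ones, with $L_t=\infty$ if it is infeasible. As $L_t$ is non-decreasing and $c_{t+1}$ is non-increasing, bisection finds a $t$ that minimizes $\max\{L_t,c_{t+1}\}$. The minimum is at most $\OPT$, as one sees by taking $t$ to be the number of leading ones of $x^\star$. Lemma~\ref{lem:round} then gives cost at most $(1+2b)\OPT\le(1+\epsilon)\OPT$.
\end{remark}

\section{Discussion}\label{sec:disc}

The theorem of \cite{kce} is phrased in terms of a particular algorithm, PTAS-cOPF. This section shows that the same argument applies to it. Nothing above depends on this section.

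PTAS-cOPF tries every set $I_0$ of at most $r\triangleq\lfloor4m/\epsilon\rfloor$ dropped users. It serves the set $I_1$ of all other users whose penalty exceeds $\min_{k\in I_0}c_k$, and relaxes the remaining $x_k$ to $[0,1]$ in a convex program P1. A linear program P2 then minimizes the total penalty over these $x_k$. It requires that no subtree demand exceed its value in P1 in the order $\preceq$, and that each linearized voltage drop lie between $0$ and its value in P1. An optimal vertex of P2 is rounded down, and a program P3 finds the best power flow for the resulting demands. The side condition {\sf C2} in P1 and P3, and the non-negativity of the drops, hold automatically because all demands and impedances lie in $K$.

As printed, the algorithm needs one correction: each $I_0$ must also be tried with $I_1=\cI\setminus I_0$. To see why, take one line with $z=0$ and $v_0=\overline S=\overline\ell=1$. Take two discrete users with demands $2$ and $1$ and penalties $1$, and let $f_0(g)=\max\{0,2g-\frac32\}$. Serving the second user alone costs $\frac32$. However, $I_1$ is always empty, and so the optimal load in P1 never exceeds $\frac34$. No user survives the rounding, and the output costs $2$ for every $\epsilon$.

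With this correction, and for $\epsilon\le4m$ (beyond which $r=0$ and Remark~\ref{rem:time} applies), the ratio is $1+\epsilon$. If $x^\star$ drops at most $r$ users, an added guess finds an optimum. Otherwise, let $I_0$ consist of the $r$ most expensive users dropped by $x^\star$. Then P1 has value at most $\OPT$, and every relaxed user has penalty at most $\OPT/r$. The solution of P1 is feasible for P2, so P2 does not raise the total penalty. Apart from $0\le x_k\le1$, the constraints of P2 involve only the total demands of the buses. A vertex therefore has at most two fractional users per bus, since otherwise it could be moved in both directions $\pm\lambda$ of Step 2. Lemma~\ref{lem:mono} shows that the rounded demands, with the currents of P1, are feasible for P3 at no larger generation cost. The total cost is at most $(1+2m/r)\OPT$, and $r\ge2m/\epsilon$.

\section{Conclusion}

The PTAS for OPF with discrete demands follows from two elementary facts. At most two users per bus need to be fractional, and lowering demands keeps a radial network operable. The proof also shows that the size of the network need not be fixed. It is enough that the discrete users are located at a bounded number of buses.

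\end{document}
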